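\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ind}{\mathbf{1}}

\title[Gibbs measures with prescribed mass and momentum]
{A short construction of Gibbs measures\\ with prescribed mass and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Oh and Quastel that the Gibbs
measure for the nonlinear Schr\"odinger equation on the circle can be conditioned on
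any prescribed mass and momentum. Solving the two constraints for the amplitudes of two
Fourier modes yields a formula for the conditioned measure, and Jensen's inequality
reduces the integrability of the focusing weight to the tail of one Gaussian random
variable. We then deduce invariance under the flow. As a by-product, the construction
in the focusing quintic case extends to all masses below that of the ground state.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
 iu_t+u_{xx}=\pm|u|^{p-2}u,\qquad x\in\T=\R/\Z,\quad p>2,
\end{equation}
which is defocusing for the upper sign and focusing for the lower one. Write
$e_n(x)=e^{2\pi inx}$ and $\ld_n=1+4\pi^2n^2$. Besides the Hamiltonian, smooth solutions
conserve the mass and the momentum
\[
 M(u)=\int_\T|u|^2=\sum_{n\in\Z}|\hat u_n|^2,\qquad
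 J(u)=i\int_\T u\bar u_x=\lim_{N\to\infty}\sum_{|n|\le N}2\pi n|\hat u_n|^2 .
\]
For rough $u$, the last limit is the definition of $J(u)$.

The Wiener measure $P$ is the law of
\begin{equation}\label{series}
 u=\sum_{n\in\Z}\ld_n^{-1/2}g_ne_n,
\end{equation}
where the real and imaginary parts of the $g_n$ are independent $N(0,1)$ variables.
Almost surely, $u$ is continuous and lies in $H^s=H^s(\T)$ for all $s<\frac12$. Also,
$J(u)$ exists almost surely, as the limit of an $L^2$-bounded martingale. The Gibbs
measure for \eqref{NLS} is obtained by weighting $P$ with
\[
 W(u)=e^{\mp\frac1p\int_\T|u|^p}.
\]
In the focusing case one needs $p\le6$ and a cutoff on the mass. This measure was
introduced by Lebowitz, Rose, and Speer \cite{LRS}. Bourgain \cite{B2} gave a Fourier
analytic construction and proved its invariance.

Motivated by the question of ergodicity, Oh and Quastel \cite{OQ} conditioned the Gibbs
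measure on $\{M=a,\,J=b\}$. The point of their result is that it holds for \emph{every}
$a>0$ and $b\in\R$, whereas abstract disintegration only covers almost every pair.
To state it, let
\[
 D_\eps\subset(a-\eps,a+\eps)\times(b-\eps,b+\eps),\qquad\eps>0,
\]
be Borel sets of positive Lebesgue measure $|D_\eps|$. (These include the nicely
shrinking product sets of \cite{OQ}.) Define
\begin{equation}\label{defeps}
 P_\eps=P\big(\,\cdot\,\big|\,(M,J)\in D_\eps\big),\qquad
 d\mu_\eps=Z_\eps^{-1}W\,dP_\eps,\qquad Z_\eps=\int W\,dP_\eps .
\end{equation}
A \emph{cylinder set} is a Borel set determined by finitely many Fourier coefficients.

\begin{maintheorem}\label{thm1}
Let $a>0$, $b\in\R$, and $p>2$. In the focusing case, suppose that $p<6$, or that $p=6$
and $a<\frac{\sqrt3\,\pi}{4}$. Then $P_\eps$ and $\mu_\eps$ are well defined for small
$\eps>0$, and the following hold.
\begin{itemize}
\item[(i)] There is a probability measure $P_0$, carried by $\{M=a,\,J=b\}$, such that
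$P_\eps(E)\to P_0(E)$ as $\eps\to0$ for every cylinder set $E$.
\item[(ii)] We have $0<Z_0:=\int W\,dP_0<\infty$. Thus $d\mu_0=Z_0^{-1}W\,dP_0$ is a
probability measure, absolutely continuous with respect to $P_0$.
\item[(iii)] As $\eps\to0$, $P_\eps\to P_0$ and $\mu_\eps\to\mu_0$ weakly on $H^s$ for
every $s<\frac12$.
\end{itemize}
\end{maintheorem}

This is Theorem 1 of \cite{OQ}, with an explicit bound in place of ``$a$ sufficiently
small''. Part (i) shows that $P_0$ is the measure defined there.

The proof in \cite{OQ} studies the joint density of the high-frequency parts of $M$ and
$J$ through its characteristic function. Positivity of the density of $(M,J)$ is obtained
by propagating a hypothetical zero through all frequencies. A large deviation estimate
for $P_\eps$, uniform in $\eps$, is then proved and summed over dyadic blocks.
Characteristic functions also underlie the later constructions at fixed mass by Carlen,
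Fr\"ohlich, and Lebowitz \cite{CFL}, Brereton \cite{Bre}, and Dinh and Rougerie
\cite{DR1,DR2}.

We replace these steps by two observations.
\begin{itemize}
\item Once all modes other than $\pm k$ are frozen, $(M,J)$ is an invertible affine
function of the two exponential variables $|\hat u_k|^2$ and $|\hat u_{-k}|^2$. Solving
for them expresses $P_0$ in terms of the unconditioned series. All limits $\eps\to0$ then
follow from dominated convergence.
\item The potential energy is the integral of $|u|^{p-2}$ against the measure $|u|^2dx$,
whose total mass is bounded. By Jensen's inequality, the focusing weight is controlled by
the value of $u$ at a single point.
\end{itemize}
The resulting proof, in Section~\ref{SEC:2}, uses only elementary probability. In
particular, it does not assume that the unconditioned Gibbs measure is normalizable.

We also recover the second theorem of \cite{OQ}. As in that paper, we take as known the
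local theory of \eqref{NLS} and the invariance of the unconditioned Gibbs measure.

\begin{maintheorem}\label{thm2}
Under the hypotheses of Theorem~\ref{thm1}, the solution of \eqref{NLS} is global for
$\mu_0$-almost every initial datum, and the flow preserves $\mu_0$.
\end{maintheorem}

\begin{remark}\label{REM:Q}
Let $Q$ be the ground state of $Q''-Q+Q^5=0$ on $\R$, so that
$\|Q\|_{L^2(\R)}^2=\frac{\sqrt3\,\pi}2$. This is the threshold for the focusing quintic
measure with a mass cutoff \cite{LRS,OST}. Oh and Quastel expected the ground state to
give the threshold for $\mu_0$ as well; see also \cite[Remark 1.6]{OST}. In
Section~\ref{SEC:4}, which is not needed for the theorems above, we extend both of them
to all $a<\|Q\|_{L^2(\R)}^2$. We make no claim for larger $a$.
\end{remark}

\begin{remark}
Conditioning by solving a constraint for an auxiliary variable and reweighting is an old
device, used for instance in conditional Monte Carlo \cite{TT}. Recently, Zhang, Zhao,
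and Zong \cite{ZZZ} solved a mass constraint for the amplitude of a soliton in their
study of the partition function with a cutoff. The fact behind Lemma~\ref{LEM:pos}, that
high modes can carry much momentum and little mass, also drives the positivity proof in
\cite{OQ}. Splitting at a frequency dictated by the mass bound
(Lemma~\ref{LEM:exp}) and the globalization argument of Section~\ref{SEC:3} are ideas of
Bourgain \cite{B2}.
\end{remark}

\section{Proof of Theorem \ref{thm1}: Construction from two Fourier modes}\label{SEC:2}

Fix $s\in(\frac12-\frac1p,\frac12)$, so that $W$ is continuous on $H^s$. It suffices to
prove (iii) for such $s$. We write $z=(\alpha,\beta)$ for a point of $\R^2$, and put
$z_0=(a,b)$.

\subsection{The conditioned Wiener measure}

Given an integer $k\ge1$, split \eqref{series} as
\[
 u=v+\sqrt{I_+}\,\omega_+e_k+\sqrt{I_-}\,\omega_-e_{-k},
\]
where $v$ is the series with the modes $\pm k$ deleted. Here $I_\pm$ are exponential
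variables of rate $\ld_k/2$, $\omega_\pm$ are uniform on the unit circle, and
$v,I_+,I_-,\omega_+,\omega_-$ are independent. We have
\begin{equation}\label{affine}
 M(u)=M(v)+I_++I_-,\qquad J(u)=J(v)+2\pi k(I_+-I_-).
\end{equation}
Hence $(M(u),J(u))=z$ exactly when $I_\pm$ take the values
\[
 I_\pm(z)=\frac{\alpha-M(v)}2\pm\frac{\beta-J(v)}{4\pi k}.
\]
Define a random function and a random weight by
\begin{align*}
 u_z&=v+|I_+(z)|^{1/2}\omega_+e_k+|I_-(z)|^{1/2}\omega_-e_{-k},\\
 w_z&=\frac{\ld_k^2}{16\pi k}\,e^{-\frac{\ld_k}2(\alpha-M(v))}\,
 \ind_{\{I_+(z)>0,\ I_-(z)>0\}} .
\end{align*}
On the event $\{w_z>0\}$, we have $(M(u_z),J(u_z))=z$ and
\begin{equation}\label{bounds}
 M(v)\le\alpha,\qquad \|u_z-v\|_{L^\infty}\le\sqrt{2\alpha},\qquad
 w_z\le\frac{\ld_k^2}{16\pi k}.
\end{equation}

The map $(I_+,I_-)\mapsto(M(u),J(u))$ in \eqref{affine} has Jacobian $4\pi k$ in absolute
value. Thus $w_z$ is the density of $(M(u),J(u))$ given $(v,\omega_+,\omega_-)$, and
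Fubini's theorem gives
\begin{equation}\label{key}
 \E\big[F(u)\ind_{\{(M(u),J(u))\in D\}}\big]=\int_D\E\big[w_zF(u_z)\big]\,dz
\end{equation}
for every Borel set $D\subset\R^2$ and every Borel function $F\ge0$ on $H^s$.

\begin{lemma}\label{LEM:pos}
We have $\E[w_{z_0}]>0$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
The weight $w_{z_0}$ is positive exactly when
\begin{equation}\label{cone}
 |b-J(v)|<2\pi k\,(a-M(v)).
\end{equation}
As $k\to\infty$, we have $J(v)\to J(u)$ almost surely, since the difference is the $k$th
term of a convergent series. Also $M(v)\le M(u)$. So, almost surely on $\{M(u)<a\}$,
\eqref{cone} holds for all large $k$. By Fatou's lemma, it remains to see that
$P(M<a)>0$. For large $N$, the event $\sum_{|n|>N}|\hat u_n|^2<\frac a2$ has positive
probability by Markov's inequality. The independent event
$\sum_{|n|\le N}|\hat u_n|^2<\frac a2$ also has positive probability.
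\end{proof}

Fix such a $k$, and \emph{define} the probability measure $P_0$ on $H^s$ by
\begin{equation}\label{P0}
 \int F\,dP_0=\frac{\E[w_{z_0}F(u_{z_0})]}{\E[w_{z_0}]}.
\end{equation}
It is carried by $\{M=a,\,J=b\}$.

\begin{lemma}\label{LEM:lim}
Let $F$ be a Borel function on $H^s$ which is continuous in $(\hat u_k,\hat u_{-k})$ when
the other coefficients are fixed. Suppose that $w_z|F(u_z)|\le\Psi$ for all $z$ near
$z_0$, where $\E[\Psi]<\infty$. Then $P_\eps$ is defined for small $\eps$, and
$\int F\,dP_\eps\to\int F\,dP_0$.
\end{lemma}

\begin{proof}
Each of $I_\pm(z_0)$ equals $-\frac12|\hat u_0|^2$ plus a variable independent of
$\hat u_0$, and so is almost surely nonzero. Hence $z\mapsto w_zF(u_z)$ is almost surely
continuous at $z_0$. By dominated convergence, $z\mapsto\E[w_zF(u_z)]$ is continuous at
$z_0$. Now \eqref{key} gives
\[
 \frac1{|D_\eps|}\,\E\big[F(u)\ind_{\{(M(u),J(u))\in D_\eps\}}\big]
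 \longrightarrow\E[w_{z_0}F(u_{z_0})].
\]
Divide by the same relation for $F=1$, whose limit is positive.
\end{proof}

By \eqref{bounds}, the domination hypothesis holds whenever $F$ is bounded. Taking $F$
bounded and continuous, we see that $P_\eps\to P_0$ weakly. In particular, $P_0$ does not
depend on $k$. Given a cylinder set $E$, we may therefore choose $k$ so large that
$\ind_E$ does not involve $\hat u_{\pm k}$, and take $F=\ind_E$. This proves (i).

\subsection{Integrability of the focusing weight}

The only estimate we need concerns the unconditioned Gaussian series $v$.

\begin{lemma}\label{LEM:exp}
Let $2<p\le6$ and $\kappa,K>0$. If $p=6$, assume that $\kappa K^2<\frac{\pi^2}{32}$. Then
\[
 \E\Big[e^{\kappa\int_\T|v|^p}\ind_{\{M(v)\le K\}}\Big]<\infty .
\]
\end{lemma}

\begin{proof}
If $M(v)\le K$, the measure $K^{-1}|v|^2dx$ has total mass at most one. Jensen's
inequality for the convex function $e^t-1$, which vanishes at $0$, gives
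\[
 e^{\kappa\int_\T|v|^p}-1\le\int_\T\phi\big(|v(x)|^2\big)\,dx,
 \qquad\text{where }\phi(r)=K^{-1}r\,e^{\kappa Kr^{p/2-1}}.
\]
It therefore suffices to bound $\E[\phi(|v(x)|^2)\ind_{\{M(v)\le K\}}]$ uniformly in $x$.

For $N\ge1$, write $v(x)=\xi+\zeta$, where $\xi$ collects the modes $|n|\le N$. By the
Cauchy--Schwarz inequality, $|\xi|^2\le(2N+1)K$ when $M(v)\le K$. The remainder $\zeta$
is a rotation invariant complex Gaussian variable, so $|\zeta|^2$ is exponential, with
mean at most $\sum_{|n|>N}2\ld_n^{-1}\le(\pi^2N)^{-1}$. With $r_N=4(2N+1)K$, we obtain
\[
 P\big(|v(x)|^2>r_N,\ M(v)\le K\big)\le P\big(|\zeta|^2>(2N+1)K\big)\le e^{-2\pi^2KN^2}.
\]
Since $\phi$ is increasing, it follows that
\[
 \E\big[\phi(|v(x)|^2)\ind_{\{M(v)\le K\}}\big]
 \le\phi(r_1)+\sum_{N\ge1}\phi(r_{N+1})\,e^{-2\pi^2KN^2}.
\]
As $N\to\infty$, $\log\phi(r_{N+1})=(1+o(1))\,\kappa K(8KN)^{p/2-1}$. The series thus
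converges if $p<6$, and also if $p=6$ and $64\kappa K^3<2\pi^2K$.
\end{proof}

\subsection{The conditioned Gibbs measure and weak convergence}\label{SUBSEC:2.3}

In the focusing case, choose $K>a$ and $\kappa>\frac1p$ satisfying the hypothesis of
Lemma~\ref{LEM:exp}. This is possible for $p=6$ because $a<\frac{\sqrt3\,\pi}4$ means
$\frac{a^2}6<\frac{\pi^2}{32}$. By \eqref{bounds}, for every $z$ with $0<\alpha\le K$,
\begin{equation}\label{dom}
 w_zW(u_z)\le C\,e^{\frac1p(\|v\|_{L^p}+\sqrt{2K})^p}\ind_{\{M(v)\le K\}}
 \le C'e^{\kappa\int_\T|v|^p}\ind_{\{M(v)\le K\}}=:\Psi,
\end{equation}
and $\Psi$ is integrable. In the defocusing case $W\le1$, and we take $\Psi$ constant.

Thus $Z_0<\infty$ by \eqref{P0}, and $Z_0>0$ since $W>0$. This proves (ii). Moreover,
Lemma~\ref{LEM:lim} applies to $W$ and to $FW$ for any bounded continuous $F$. Hence
$Z_\eps\to Z_0$ and
\[
 \int F\,d\mu_\eps=Z_\eps^{-1}\int FW\,dP_\eps\longrightarrow
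 Z_0^{-1}\int FW\,dP_0=\int F\,d\mu_0 .
\]
This proves (iii), and with it Theorem~\ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}: Passing invariance to the limit}\label{SEC:3}

We use two results of Bourgain \cite{B1,B2} on the unconditioned problem, which are also
the basis of \cite[Section 3]{OQ}. For the range of $K$ in the quintic case, see
\cite[Corollary 1.5]{OST}.

\begin{itemize}
\item[(A)] For some $s\in(\frac12-\frac1p,\frac12)$, equation \eqref{NLS} is locally
well-posed in $H^s$, and its solutions conserve mass. More precisely, there are
$c,C,\theta>0$ such that, for $R\ge1$, every datum of norm at most $R$ has a solution on
$|t|\le cR^{-\theta}$. This solution is unique in Bourgain's class, has norm at most
$CR$, and depends continuously on the datum.
\item[(B)] Let $K>0$. In the focusing case, assume $p\le6$, with $K<\|Q\|_{L^2(\R)}^2$ if
$p=6$. Let $d\mu=Z^{-1}W\ind_{\{M\le K\}}dP$. Then the solution is global for
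$\mu$-almost every datum, and the flow preserves $\mu$.
\end{itemize}

Fix $s$ as in (A) and $K>a$ as in (B). Let $S_t$ denote the flow. By (A), it is
continuous on an open subset of $H^s$, with inverse $S_{-t}$. Since $J$ is not continuous
on $H^s$, its conservation requires an argument. We derive it from Galilean symmetry.

\begin{lemma}\label{LEM:J}
For each $t\in\R$, we have $J(S_tu)=J(u)$ for $\mu$-almost every $u$.
\end{lemma}

\begin{proof}
Let $Gu=e_1u$. The likelihood ratio of $G_*P$ with respect to $P$ on the modes $|n|\le N$
is
\[
 \prod_{|n|\le N}\frac{\ld_{n-1}}{\ld_n}\,e^{\frac12(\ld_n-\ld_{n-1})|\hat u_n|^2}
 =\frac{\ld_{N+1}}{\ld_N}\exp\Big(\sum_{|n|\le N}(4\pi^2n-2\pi^2)|\hat u_n|^2\Big).
\]
It converges $P$-almost surely to $\rho=e^{2\pi J-2\pi^2M}>0$, so the two product
measures are not mutually singular. By Kakutani's dichotomy \cite{K} they are equivalent,
and $G_*P=\rho P$. As $G$ preserves $M$ and $W$, we get $G_*\mu=\rho\mu$.

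By uniqueness, the Galilean symmetry of \eqref{NLS} gives $S_tG=G\Theta_tS_t$, where
$\Theta_tu=e^{-4\pi^2it}u(\cdot-4\pi t)$. Both $\Theta_t$ and $S_t$ preserve $\mu$, so
$S_t$ also preserves $G_*\mu=\rho\mu$. An invertible map preserving both $\mu$ and
$\rho\mu$ satisfies $\rho\circ S_t=\rho$ almost everywhere. Since $M$ is conserved, so is
$J$.
\end{proof}

For $\eps<K-a$, the measure $\mu_\eps$ is $\mu$ conditioned on $\{(M,J)\in D_\eps\}$. By
(B) and Lemma~\ref{LEM:J}, it is invariant.

Next, we note that
\begin{equation}\label{moments}
 \int\|u\|_{H^s}^m\,d\mu_0<\infty\qquad\text{for every }m\ge1 .
\end{equation}
Indeed, $\|u_{z_0}\|_{H^s}\le\|v\|_{H^s}+C$ on $\{w_{z_0}>0\}$, and the Gaussian norm
$\|v\|_{H^s}$ has all moments. Moreover, the variable $\Psi$ of
Subsection~\ref{SUBSEC:2.3} lies in $L^r$ for some $r>1$, since the condition on $\kappa$
in Lemma~\ref{LEM:exp} is open. So \eqref{moments} follows from \eqref{P0} and H\"older's
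inequality.

Fix $T>0$. For $R\ge1$, put $\tau=cR^{-\theta}$, and let $\Sigma_R$ be the set of data
whose solution exists on $[-T,T]$ and has norm at most $CR$ there. By (A), $\Sigma_R$ is
closed, and it contains every $u$ with a global solution such that
$\|S_{j\tau}u\|_{H^s}<R$ for all integers $|j|\le T/\tau$. The invariance of $\mu_\eps$
gives
\[
 \mu_\eps(\Sigma_R^c)\le(2T/\tau+1)\,\mu_\eps\big(\|u\|_{H^s}\ge R\big).
\]
The set on the left is open and the set on the right is closed. By weak convergence, the
same inequality therefore holds for $\mu_0$. Its right-hand side then tends to $0$ as
$R\to\infty$, by \eqref{moments}. Hence $\mu_0$-almost every solution is global.

In particular, the open set on which $S_t$ is defined and continuous has full
$\mu_0$-measure. The continuous mapping theorem now gives, in the sense of weak limits,
\[
 (S_t)_*\mu_0=\lim_{\eps\to0}(S_t)_*\mu_\eps=\lim_{\eps\to0}\mu_\eps=\mu_0 .
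\]
This proves Theorem~\ref{thm2}. \qed

\section{The quintic case below the mass of the ground state}\label{SEC:4}

\begin{proposition}
In the focusing case with $p=6$, Theorems~\ref{thm1} and~\ref{thm2} hold for all
$0<a<\frac{\sqrt3\,\pi}2$ and $b\in\R$.
\end{proposition}

\begin{proof}
The bound $a<\frac{\sqrt3\,\pi}4$ was needed only to apply Lemma~\ref{LEM:exp}. It thus
suffices to prove that lemma for $p=6$ and $\kappa K^2<\frac{\pi^2}8$. We use two
classical inequalities. The first is that of Sz.-Nagy \cite{N}:
\begin{equation}\label{Nagy}
 \|f\|_{L^6(\R)}^6\le\tfrac4{\pi^2}\|f\|_{L^2(\R)}^4\|f'\|_{L^2(\R)}^2,
 \qquad f\in H^1(\R).
\end{equation}
The second is Gaussian concentration \cite{Bor,Led}: a finite Borel function of a
Gaussian vector, $1$-Lipschitz along the Cameron--Martin space, exceeds its median by
more than $r$ with probability at most $e^{-r^2/2}$. For $v$, the Cameron--Martin space
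is a subspace of $H^1$, with norm $\|h\|_{H^1}^2=\sum\ld_n|\hat h_n|^2$.

As is standard, we apply concentration to a distance function. For $\delta>0$, let
\[
 d(v)=\inf\big\{\|h\|_{H^1}:\ h\in H^1,\ \|v-h\|_{L^6}<\delta\big\}.
\]
This function is finite and upper semicontinuous on $L^6$, and $1$-Lipschitz along $H^1$.
Hence $\E[e^{\gamma d(v)^2}]<\infty$ for every $\gamma<\frac12$.

Suppose that $M(v)\le K$ and $\|v-h\|_{L^6}<\delta$. Then
$\min|h|\le\|h\|_{L^2}\le L:=\sqrt K+\delta$. Cut the circle at a minimum point of $|h|$,
extend $|h|-\min|h|$ by zero to $\R$, and apply \eqref{Nagy}. Taking the infimum over
$h$, we find
\[
 \|v\|_{L^6}\le\delta+L+\big(\tfrac4{\pi^2}L^4d(v)^2\big)^{1/6}.
\]
For small $\delta$, we can choose $\gamma$ with $4\kappa L^4/\pi^2<\gamma<\frac12$. Then
$\kappa\|v\|_{L^6}^6\le\gamma d(v)^2+C$ on $\{M(v)\le K\}$, and the required
integrability follows.
\end{proof}

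\end{document}
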